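\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcounter{Definition}
\theoremstyle{definition}
\newtheorem{example}[Definition]{Example}
\newtheorem{remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[Definition]{Theorem}
\newtheorem{proposition}[Definition]{Proposition}
\newtheorem{lemma}[Definition]{Lemma}
\newtheorem{corollary}[Definition]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{Sharp Chernoff approximations of degenerate\\ diffusion semigroups in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazzucchi, Moretti, Remizov and Smolyanov approximated the semigroup of a uniformly elliptic operator $\frac12\sum_jA_j^2+A_0+c$ on a manifold of bounded geometry by iterating an average of shifts along the vector fields $A_j$. Here ellipticity and the bound on the injectivity radius are removed, and the sharp rate of convergence is found. For data and potentials of H\"older order $\alpha\in(0,2]$, the error after $n$ steps is $O(n^{-\alpha/2})$, with no logarithmic loss at $\alpha=2$. Neither H\"ormander's condition nor Kusuoka's UFG condition is assumed. The proof rests on a smoothing estimate valid for arbitrarily degenerate diffusions. The associated random walks converge at rate $n^{-1/2}$ in the Wasserstein distance. On an arbitrary manifold, for complete fields and a non-explosive diffusion, the approximation formula holds in $C_0$ exactly when the semigroup is Feller. It can fail under explosion.
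\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Chernoff's theorem recovers a semigroup from the powers of an explicit family of operators. When these operators are averages of shifts, their powers are both a numerical scheme for a parabolic equation and the transition operators of a random walk. This paper determines how fast one such scheme converges.

Let $A_0,\dots,A_r$, $r\ge1$, be smooth complete vector fields on a manifold $M$, with flows $\phi^j_s$, and let $c$ be bounded and continuous. Put
\begin{equation}\label{L0}
L_0=\frac12\sum_{j=1}^rA_j^2+A_0
\end{equation}
and
\begin{equation}\label{S}
S_0(t)f=\frac1{4r}\sum_{j=1}^r\Big(f\circ\phi^j_{\sqrt{2rt}}+f\circ\phi^j_{-\sqrt{2rt}}\Big)+\frac12f\circ\phi^0_{2t},\qquad S(t)f=S_0(t)f+tcf.
\end{equation}
The diffusion associated with $L_0$ solves the Stratonovich equation
\begin{equation}\label{SDE}
dX_t=\sum_{j=1}^rA_j(X_t)\circ dB^j_t+A_0(X_t)\,dt.
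\end{equation}

\noindent{\bf Literature on the subject}.
The family \eqref{S} is due to Mazzucchi, Moretti, Remizov and Smolyanov \cite{MMRS}. They assume that $M$ has bounded geometry, that the fields are $C^\infty$-bounded, and that $L_0$ is uniformly elliptic. Their main theorem says that $S(t/n)^nf$ converges uniformly, for $f\in C_0(M)$, to the semigroup generated by $L_0+c$. No rate is given. Related limit theorems for subelliptic operators are in \cite{LM,BNR}, and Chernoff formulas on the Heisenberg group are in \cite{DMP}.

Galkin and Remizov \cite{GR} derive rates in Chernoff's theorem from Taylor estimates on smooth vectors. Faster schemes for uniformly parabolic equations on the line are built in \cite{RV,Kou}. For degenerate equations, the classical telescoping argument (see e.g.\ \cite{TT}) gives the error $O(1/n)$ for data with four bounded derivatives. Mollification then gives $O(n^{-\alpha/4})$ for data of order $\alpha\le4$. The exponent $1/4$ for Lipschitz data also appears in the nonlinear theory of \cite{BJKL}; see \cite{DK} for finite differences with coefficients of low regularity. The better rates for rough data that we know of, for schemes of this kind, use ellipticity, H\"ormander's condition, or the finite generation condition UFG \cite{Kus,CL,Rey}.

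\medskip
\noindent{\bf Results of this work}.
In (a) and (b), $(M,g)$ is complete, and the curvature and the fields are bounded together with all their covariant derivatives. Nothing is assumed about the rank of the fields or of their brackets.

(a) The closure of $L_0+c$ on $C_c^\infty(M)$ generates a semigroup $V(t)$ on $C_0(M)$, and $S$ is a Chernoff function for it (theorem \ref{gen}). The main result, theorem \ref{main}, gives for $0<\alpha\le2$ and $0<t\le T$
\[
\|S(t/n)^nf-V(t)f\|_\infty\le C\,(t/n)^{\alpha/2}\big(|f|_\alpha+\|f\|_\infty|c|_\alpha\big),
\]
where $|\cdot|_\alpha$ is the H\"older norm. This doubles the exponent $\alpha/4$. In particular, two derivatives suffice for the error $O(1/n)$. The exponent is optimal for every $\alpha\in(0,2]$, and further smoothness does not improve on $1/n$ (proposition \ref{sharp}).

(b) The main ingredient is theorem \ref{smooth}, on the semigroup $P_t$ of \eqref{SDE}. A special case reads
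\[
\|A_{a_1}\cdots A_{a_m}P_tf\|_\infty\le Ct^{-(m-\alpha)/2}|f|_\alpha,\qquad 0<\alpha<m,\quad a_i\in\{1,\dots,r\}.
\]
Kusuoka \cite{Kus} proved this bound with $\alpha=0$ under the UFG condition. We use his theorem to show that no such condition is needed when $\alpha>0$. For $\alpha=0$ the bound is false in general (example \ref{ex0}).

(c) Under the same assumptions, the random walks converge at the optimal rate $n^{-1/2}$ in the Wasserstein distance (corollary \ref{W1}). If no rate is sought, all geometric assumptions can be dropped. For a non-explosive diffusion, the Chernoff formula holds in $C_0(M)$ if and only if $P_t$ preserves $C_0(M)$ (theorem \ref{arb}). Non-explosion cannot be omitted (example \ref{expl}).

\medskip
\noindent{\bf Structure, notations, and conventions}.
Section \ref{s2} collects the quoted results and defines the function spaces. Section \ref{s3} proves (a) and (b), and section \ref{s4} proves (c). Two technical proofs are postponed to section \ref{s5}.

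Manifolds are connected, without boundary, and of dimension $d$. Functions are real, and $\|\cdot\|$ is the supremum norm. A {\bf word} of length $|a|=m$ is an element $a\in\{1,\dots,r\}^m$, and $A_a:=A_{a_1}\cdots A_{a_m}$. Thus $A_0$ never occurs in a word. Constants $C$ may depend on $(M,g)$, on the fields, on $\|c\|$, on a time horizon $T$, and on fixed exponents and orders of differentiation. They do not depend on $f$, on the time step, or on the number of steps.

\section{Analytic and geometric preliminaries}\label{s2}

\subsection{Feller semigroups and Chernoff approximations}

A {\bf Feller semigroup} is a strongly continuous semigroup of positive contractions of $C_0(M)$. It is given by sub-probability kernels, through which it also acts on $C_b(M)$. We use three standard results.
\begin{itemize}
\item[(F1)] Let $\cG$ be a densely defined operator in $C_0(M)$ satisfying the positive maximum principle. If $\lambda-\cG$ has dense range for some $\lambda>0$, then the closure of $\cG$ generates a Feller semigroup \cite[Ch.~4, Thm.~2.2]{EK}.
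\item[(F2)] Let $\cG$ generate a $C_0$-semigroup. Let $S$ be a strongly continuous family with $S(0)=I$, $\|S(t)\|\le e^{\omega t}$, and $(S(t)f-f)/t\to\cG f$ on a core. Then $S(t/n)^nf\to e^{t\cG}f$ for every $f$, locally uniformly in $t$ (Chernoff's theorem, see \cite{EN}).
\item[(F3)] Let $\cG$ generate a Feller process $X$. Let $Y^n$ be Markov chains whose transition operators $U_n$ satisfy $(U_nf-f)/h_n\to\cG f$ uniformly for $f$ in a core, where $h_n\to0$. If $Y^n_0=x_n\to x=X_0$, then $Y^n_{\lfloor\cdot/h_n\rfloor}$ converges in law to $X$ in the Skorokhod space over the one-point compactification \cite[Thms.~19.25, 19.28]{Kal}.
\end{itemize}

\subsection{Kusuoka's estimate}

Let $U_0,\dots,U_q$ be vector fields on a Euclidean space, bounded with all their derivatives. Consider the brackets $[\dots[U_{i_1},U_{i_2}],\dots,U_{i_l}]$ of all lengths $l\ge1$, leaving out only $U_0$ itself. The fields satisfy the {\bf UFG condition} if, for some $\ell$, each of these brackets is a combination, with $C_b^\infty$ coefficients, of those of length at most $\ell$. The following is a special case of the main estimate of \cite{Kus}; the general form is restated in \cite[Section~4]{CLL}.

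\begin{theorem}[Kusuoka]\label{kus}
Assume the UFG condition, and let $\Pi_t$ be the diffusion semigroup of $\frac12\sum_{j=1}^qU_j^2+U_0$. For every $a\in\{1,\dots,q\}^m$ there is $C$ such that
\[
\|U_{a_1}\cdots U_{a_m}\Pi_1F\|+\|\Pi_1U_{a_1}\cdots U_{a_m}F\|\le C\|F\|,\qquad F\in C_c^\infty.
\]
\end{theorem}

Multiplying by cut-off functions that tend to $1$ extends this to $F\in C_b^\infty$.

\subsection{Manifolds of bounded curvature and function spaces}

Let $\nabla$ be the Levi-Civita connection of $g$ and $R$ its curvature tensor. Unless stated otherwise we assume:
\begin{itemize}
\item[{\bf (H)}] $(M,g)$ is complete, and each of the tensors $\nabla^kR$ and $\nabla^kA_j$ ($k\ge0$, $0\le j\le r$) is bounded.
\end{itemize}
The fields are then complete. The assumptions of \cite{MMRS} imply (H), which also allows cusps and arbitrary degeneracy of $L_0$.

Let $C_b^\infty(M)$ be the space of smooth functions whose covariant derivatives of every order $k\geq0$ are bounded. Set
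\[
J_kf=(\nabla f,\dots,\nabla^kf),\qquad [f]_k=\sup_M|J_kf|_g,\qquad\|f\|_k=\|f\|+[f]_k,\qquad \|f\|_0=\|f\|.
\]
Identify $T_pM$ isometrically with $\bR^d$, write $\pi_p=\exp_p$, and denote Euclidean balls by $\bB$. The Jacobi equation gives a radius $\rho>0$, independent of $p$, such that $\pi_p$ is a local diffeomorphism on $\bB(0,5\rho)$. On this ball the matrix of $\pi_p^*g$, its inverse, and their derivatives of each order are bounded uniformly in $p$ (see \cite{Eic}, applied to the pulled-back metric). We never need $\pi_p$ to be injective.

It follows that $\|f\|_k$ is equivalent to $\sup_p\|f\circ\pi_p\|_{C^k(\bB(0,4\rho))}$. The Euclidean interpolation inequality therefore gives
\begin{equation}\label{interp}
\|f\|_k\le C\|f\|^{1-k/q}\|f\|_q^{k/q},\qquad0\le k\le q.
\end{equation}
For $\alpha=l+\theta$, with $l\ge0$ an integer and $0<\theta\le1$, let $\cH^\alpha$ be the space defined by the norm
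\[
|f|_\alpha=\sup_p\|f\circ\pi_p\|_{C^{l,\theta}(\bB(0,4\rho))},
\]
and put $|f|_0=\|f\|$. Thus $\cH^1$ consists of the bounded Lipschitz functions, and $\cH^2\supset C_b^2(M)$. On $C_b^\infty(M)$ the norms $|\cdot|_k$ and $\|\cdot\|_k$ are equivalent.

\begin{lemma}\label{moll}
For each $\alpha>0$ there are linear maps $I_\delta:C(M)\to C^\infty(M)$, $0<\delta\le1$, such that
\begin{itemize}
\item[(i)] $\|f-I_\delta f\|\le C\delta^\alpha|f|_\alpha$;
\item[(ii)] $\|I_\delta f\|_k\le C\delta^{\beta-k}|f|_\beta$ for all integers $k\ge0$ and all $0\le\beta\le k$;
\item[(iii)] $\|f-I_1f\|\le C$ and $[I_1f]_k\le C$ for every $1$-Lipschitz $f$, bounded or not.
\end{itemize}
\end{lemma}
\begin{proof} See section \ref{s5}. \end{proof}

Smoothness at scale $\sqrt h$ is measured by Peetre's functional
\[
K(f,h)=\inf\{\|f-u\|+h\|u\|_2:\ u\in C_b^\infty(M)\}.
\]
For fixed $h>0$ it is a norm on $C_b(M)$, and $\min(1,h)\|f\|\le K(f,h)\le\|f\|$. Taking $u=I_{\sqrt h}f$ if $h\le1$, and $u=0$ otherwise, gives
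\begin{equation}\label{Kholder}
K(f,h)\le Ch^{\alpha/2}|f|_\alpha,\qquad0<\alpha\le2.
\end{equation}
We also have
\begin{equation}\label{Kprod}
K(cf,h)\le C\big(\|c\|K(f,h)+\|f\|K(c,h)\big).
\end{equation}
To see this, choose $u$ and $v$ attaining $K(f,h)$ and $K(c,h)$ within a factor $2$. Then $\|u\|\le3\|f\|$ and $\|v\|\le3\|c\|$. Approximate $cf$ by $uv$, and use $\|uv\|_2\le C(\|u\|\|v\|_2+\|u\|_2\|v\|)$, which follows from \eqref{interp}.

\section{Feller semigroups and Chernoff approximations for degenerate diffusions}\label{s3}

\subsection{Generators and Chernoff functions}

Since elliptic regularity is unavailable, we construct the semigroup from the scheme. Taylor's formula along the flows gives, for $f\in C_b^\infty(M)$ and $h>0$,
\begin{equation}\label{cons}
\|S_0(h)f-f\|\le Ch[f]_2,\qquad\|S_0(h)f-f-hL_0f\|\le Ch^2[f]_4.
\end{equation}
The scheme is also stable in every $C^k$ norm; compare \cite{GK} for finite differences.

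\begin{lemma}\label{stab}
For $k\ge1$, $0\le h\le1$ and $f\in C_b^\infty(M)$ we have $[S_0(h)f]_k\le(1+C_kh)[f]_k$. The constant $C_k$ depends only on $k,d,r$ and the bounds in {\rm(H)}.
\end{lemma}
\begin{proof} See section \ref{s5}. \end{proof}

\begin{theorem}\label{gen}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] The closure $L$ of $L_0|_{C_c^\infty(M)}$ generates a Feller semigroup $P_t$.
\item[(ii)] For $c\in C_b(M)$, the operator $L+c$ generates a $C_0$-semigroup $V(t)$, and
\[
\lim_{n\to\infty}\sup_{t\le T}\|S(t/n)^nf-V(t)f\|=0,\qquad f\in C_0(M),\ T>0.
\]
\item[(iii)] $P_t1=1$, and $P_t$ preserves $C_b^\infty(M)$. For $f$ in this space,
\begin{equation}\label{Pk}
[P_tf]_k\le e^{C_kt}[f]_k,\qquad\partial_tP_tf=L_0P_tf=P_tL_0f.
\end{equation}
Moreover, $P_t$ is the transition semigroup of \eqref{SDE}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By (F1), only the range condition needs proof. Take $u\in C_c^\infty(M)$ and $\lambda>C_4$, and set
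\[
f=h\sum_{n=0}^{N-1}(1+\lambda h)^{-n-1}S_0(h)^nu\in C_c^\infty(M).
\]
Lemma \ref{stab} gives $[f]_4\le[u]_4/(\lambda-C_4)$. By telescoping,
\[
\lambda f-h^{-1}(S_0(h)f-f)=u-(1+\lambda h)^{-N}S_0(h)^Nu.
\]
Hence, by \eqref{cons}, $\|(\lambda-L_0)f-u\|\le Ch[u]_4+(1+\lambda h)^{-N}\|u\|$. This is arbitrarily small if we first take $h$ small and then $N$ large.

(ii) The operator $L+c$ is a bounded perturbation of $L$ with the same core. Each flow acts on $C_0(M)$ as a strongly continuous group of isometries. So $S$ is strongly continuous and $\|S(t)\|\le e^{t\|c\|}$. Now apply (F2) and \eqref{cons}.

(iii) For $f\in C_c^\infty(M)$, the bound in \eqref{Pk} follows from (ii) with $c=0$, lemma \ref{stab} and the Arzel\`a--Ascoli theorem. For general $f$, fix $o\in M$ and a function $\zeta\in C_c^\infty(\bR)$ equal to $1$ near $0$. Put $\chi_n=\zeta(n^{-1}I_1\mathrm{dist}(o,\cdot))$. By lemma \ref{moll}(iii) and completeness, $\chi_n\in C_c^\infty(M)$, $\chi_n\to1$ pointwise, and $[\chi_n]_k\to0$.

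Applying the bound to $\chi_nf$ and letting $n\to\infty$ proves it for $f$. The identity $P_tf-f=\int_0^tP_sL_0f\,ds$ passes to the limit in the same way. It gives $P_t1=1$ and, after one iteration,
\begin{equation}\label{consP}
\|P_hf-f\|\le Ch[f]_2,\qquad\|P_hf-f-hL_0f\|\le Ch^2[f]_4.
\end{equation}
Since $P_h$ commutes with $P_t$, the rest of \eqref{Pk} follows. By \eqref{interp}, the time derivative exists in every norm $\|\cdot\|_k$. Finally, It\^o's formula for $P_{t-s}f(X_s)$, with $f\in C_c^\infty(M)$, identifies $P_t$ with the transition semigroup of \eqref{SDE}.
\end{proof}

A generator has no proper extension that is again a generator. So $V(t)$ is the semigroup of \cite{MMRS} whenever their assumptions hold.

\subsection{Smoothing along the vector fields}

Over a short time $s$, a bracket of length $N$ contributes only $O(s^{N/2})$. Adding nondegenerate noise of that size forces the UFG condition and hardly changes the semigroup. This gives Kusuoka's bound up to a remainder of arbitrarily high order in $s$. Uniform and local versions of theorem \ref{kus} are studied in \cite{Kus2}. Here we obtain uniformity by encoding all charts and all values of $s$ in a single system of vector fields.

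\begin{lemma}\label{short}
Let $a$ be a word of length $m\ge1$ and let $\nu>0$. Then, for $0<s\le1$ and $f\in C_b^\infty(M)$,
\[
\|A_aP_sf\|+\|P_sA_af\|\le C\big(s^{-m/2}\|f\|+s^\nu\|f\|_{m+2}\big).
\]
\end{lemma}

\begin{proof}
{\em Step 1: transfer to $\bR^d$.} Choose a dense sequence $(p_i)$ in $M$. Put $z_i=10\rho i\,e_1\in\bR^d$ and $\Omega_\theta=\bigcup_i\bB(z_i,\theta\rho)$. Define $\pi:\Omega_4\to M$ by $\pi(z_i+y)=\pi_{p_i}(y)$. Take $\chi\in C_b^\infty(\bR^d)$ equal to $1$ on $\Omega_3$ and supported in $\Omega_4$, and set
\[
\tilde f=\chi\cdot(f\circ\pi),\qquad\tilde A_j=\chi\,\pi^*A_j,\qquad\tilde L_0=\tfrac12\sum_{j=1}^r\tilde A_j^2+\tilde A_0.
\]
The fields $\tilde A_j$ are bounded with all derivatives, and $\|\tilde f\|_k\le C\|f\|_k$.

Fix an integer $N\ge\max(2,(m+1)\nu)$. Let $Q_t$ be the diffusion semigroup on $\bR^d$ of
\[
\cG=\tilde L_0+\tfrac12s^{N-1}\Delta.
\]
Theorem \ref{gen} on $\bR^d$ gives $\|Q_tF\|_k\le C\|F\|_k$ for $t\le1$, with $C$ independent of $s$.

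{\em Step 2: a single UFG system.} On $\bR^d\times\bR\ni(x,y)$ put $\sigma=\sin y$ and
\[
U_0=\sigma^2\tilde A_0,\qquad U_j=\sigma\tilde A_j\quad(1\le j\le r),\qquad U_{r+i}=\sigma^N\partial_{x_i}\quad(1\le i\le d).
\]
None of these fields differentiates in $y$. Hence a bracket of length at least $N$ equals $\sigma^N$ times a $C_b^\infty$ field tangent to $\bR^d$. It is thus a $C_b^\infty$ combination of $U_{r+1},\dots,U_{r+d}$, and the UFG condition holds.

On a slice where $\sigma=\sqrt s$, the generator of this system is $s\cG$, so $\Pi_1$ acts there as $Q_s$. Theorem \ref{kus}, applied to functions independent of $y$, yields
\begin{equation}\label{Qbound}
\|\tilde A_aQ_sF\|+\|Q_s\tilde A_aF\|\le Cs^{-m/2}\|F\|,\qquad F\in C_b^\infty(\bR^d),
\end{equation}
with $C$ independent of $s$.

{\em Step 3: comparison of $P$ and $Q$.} Take $\psi\in C_b^\infty(\bR^d)$ with $\psi\ge0$, $\psi=0$ on $\Omega_2$, and $\psi=1$ outside $\Omega_3$. All the functions $\cG^l\psi$ vanish on $\Omega_2$. Taylor's formula in $t$ therefore gives $Q_t\psi\le Ct^N$ on $\Omega_2$. By positivity,
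\begin{equation}\label{far}
|Q_tF|\le Ct^N\|F\|\quad\text{on }\Omega_2,\qquad\text{if }F=0\text{ on }\Omega_3.
\end{equation}
Let $u(t)=\widetilde{P_tf}$. Then
\[
(\partial_t-\cG)u=F(t)-\tfrac12s^{N-1}\Delta u,\qquad F(t)=\widetilde{L_0P_tf}-\tilde L_0u(t).
\]
Here $F(t)$ vanishes on $\Omega_3$, and $\|F(t)\|+\|\Delta u(t)\|\le C\|f\|_2$. Duhamel's formula and \eqref{far} give
\begin{equation}\label{compare}
|\widetilde{P_sf}-Q_s\tilde f|\le Cs^N\|f\|_2\quad\text{on }\Omega_2.
\end{equation}

{\em Step 4: conclusion.} The function $w=\widetilde{P_sf}-Q_s\tilde f$ satisfies $\|w\|_{m+1}\le C\|f\|_{m+1}$. Interpolating between this bound and \eqref{compare} on $\bB(z_i,2\rho)$, we get
\[
|\tilde A_aw(z_i)|\le Cs^{N/(m+1)}\|f\|_{m+2}.
\]
Since $A_aP_sf(p_i)=\tilde A_aQ_s\tilde f(z_i)+\tilde A_aw(z_i)$, inequality \eqref{Qbound} gives the required bound for $A_aP_sf$ at $p_i$.

Next apply \eqref{compare} to $A_af$, and \eqref{far} to $\widetilde{A_af}-\tilde A_a\tilde f$. This gives
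\[
|P_sA_af(p_i)-Q_s\tilde A_a\tilde f(z_i)|\le Cs^N\|f\|_{m+2},
\]
and \eqref{Qbound} applies again. The points $p_i$ are dense, so the lemma follows.
\end{proof}

The remainder can be absorbed by a dyadic decomposition, in which the time $s$ is chosen separately for each frequency.

\begin{theorem}\label{smooth}
Assume {\rm(H)}. Let $a$ be a word of length $m\ge1$, let $k\ge0$ be an integer, and let $k<\alpha<k+m$. Then, for $0<t\le T$ and $f\in C_b^\infty(M)$,
\[
\|A_aP_tf\|_k+\|P_tA_af\|_k\le Ct^{-(k+m-\alpha)/2}|f|_\alpha.
\]
\end{theorem}

\begin{proof}
Let $G$ be either $A_aP_t$ or $P_tA_a$. Write it as $(A_aP_s)P_{t-s}$ or $P_{t-s}(P_sA_a)$, respectively. Lemma \ref{short} and \eqref{Pk} then give
\begin{equation}\label{G}
\|Gu\|\le C\big(s^{-m/2}\|u\|+s^\nu\|u\|_{m+2}\big)\quad\text{for }0<s\le\min(t,1),\qquad\|Gu\|_q\le C\|u\|_{q+m}.
\end{equation}
Put $\gamma=k+m-\alpha\in(0,m)$. Choose $\varepsilon\in(0,1)$ and an integer $q>k$ such that
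\[
\mu:=\frac m2\Big(1-\frac\varepsilon2\Big)\Big(1-\frac kq\Big)>\frac\gamma2,
\]
and take $\nu=(m+2)/\varepsilon$.

Assume $|f|_\alpha=1$. Let $f_1=I_1f$, and let $f_\lambda=I_{1/\lambda}f-I_{2/\lambda}f$ for $\lambda=2,4,8,\dots$. By lemma \ref{moll} and \eqref{interp}, $f=\sum_\lambda f_\lambda$ in every norm $\|\cdot\|_l$, and
\[
\|f_\lambda\|_l\le C\lambda^{l-\alpha}\quad\text{for every integer }l\ge0.
\]
The second bound in \eqref{G}, with $k$ in place of $q$, gives $\|Gf_\lambda\|_k\le C\lambda^\gamma$.

If $\lambda^2t\ge1$ we can do better. Take $s=\min(t,\lambda^{-\varepsilon})$. Then $s^\nu\lambda^{m+2}\le1\le s^{-m/2}$. Also $\lambda^2s\ge C^{-1}(\lambda^2t)^{1-\varepsilon/2}$, because $t\le T$. Hence \eqref{G} gives
\[
\|Gf_\lambda\|\le C\lambda^{m-\alpha}(\lambda^2t)^{-(1-\varepsilon/2)m/2},\qquad\|Gf_\lambda\|_q\le C\lambda^{q+m-\alpha}.
\]
By \eqref{interp}, $\|Gf_\lambda\|_k\le C\lambda^\gamma(\lambda^2t)^{-\mu}$. Summing over dyadic $\lambda$ and using $0<\gamma<2\mu$, we obtain
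\[
\|Gf\|_k\le C\sum_\lambda\lambda^\gamma\min\big(1,(\lambda^2t)^{-\mu}\big)\le Ct^{-\gamma/2}.\qedhere
\]
\end{proof}

\subsection{The rate of convergence}

\begin{theorem}\label{main}
Assume {\rm(H)}, and let $c\in C_b(M)$ and $T>0$. For all $f\in C_0(M)$, $n\ge1$ and $0<t\le T$,
\begin{equation}\label{mainK}
\|S(t/n)^nf-V(t)f\|\le C\big(K(f,t/n)+\|f\|\,K(c,t/n)\big).
\end{equation}
If $c=0$, this holds for all $f\in C_b(M)$, with $V(t)=P_t$. In particular, if also $f,c\in\cH^\alpha$ with $0<\alpha\le2$, then
\begin{equation}\label{mainH}
\|S(t/n)^nf-V(t)f\|\le C\,(t/n)^{\alpha/2}\big(|f|_\alpha+\|f\|\,|c|_\alpha\big).
\end{equation}
\end{theorem}

We first compute the error of one step. Write
\[
D=S_0(h)-P_h,\qquad\Sigma=\frac12\sum_{j=1}^rA_j^2,\qquad\Psi=\frac r{12}\sum_{j=1}^rA_j^4-\frac12\Sigma^2.
\]
Note that $\Psi$ is a linear combination of operators $A_a$ with $|a|=4$.

\begin{lemma}\label{one}
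For $0<h\le1$ and $u\in C_b^\infty(M)$,
\begin{align}
\|Du\|&\le Ch\|u\|_2,\label{D1}\\
\|Du\|&\le Ch^2\max_{|a|=4}\|A_au\|+Ch^2\big(\|\Sigma u\|_1+\|u\|_2\big),\label{D2}\\
\|Du-h^2\Psi u\|&\le Ch^{5/2}\max_{|a|=4}\|A_au\|_1+Ch^2\big(\|\Sigma u\|_1+\|u\|_2\big).\label{D3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{D1} follows from \eqref{cons} and \eqref{consP}. Taylor's formula with integral remainder gives
\[
S_0(h)u=u+hL_0u+\frac{rh^2}{12}\sum_{j=1}^r\mathcal M_jA_j^4u+O(h^2\|A_0^2u\|).
\]
Here $\mathcal M_jv$ is an average of $v\circ\phi^j_s$ with respect to a probability measure on $|s|\le\sqrt{2rh}$. Likewise,
\[
P_hu=u+hL_0u+\int_0^h(h-s)P_sL_0^2u\,ds,\qquad L_0^2=\Sigma^2+2A_0\Sigma+\big([\Sigma,A_0]+A_0^2\big).
\]
The operator in parentheses has order at most two, and $\|A_0\Sigma u\|\le C\|\Sigma u\|_1$. Subtracting the two expansions proves \eqref{D2}.

For \eqref{D3}, replace $\mathcal M_j$ and $P_s$ by the identity in the fourth-order terms. The cost is controlled by $\|\mathcal M_jv-v\|\le C\sqrt h\|v\|_1$, which is clear, and by
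\begin{equation}\label{PK}
\|P_sv-v\|\le CK(v,h)\qquad(0\le s\le h),
\end{equation}
which follows from \eqref{consP}. By \eqref{Kholder}, the right side of \eqref{PK} is at most $C\sqrt h\|v\|_1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By \eqref{Kholder} it suffices to prove \eqref{mainK}. Put $h=t/n$. If $h>1$ then $K(f,h)=\|f\|$ and the claim is trivial, so assume $h\le1$.

Theorem \ref{smooth} gives the following bounds for $0<\tau\le T$, $|a|=4$ and $|b|=3$:
\begin{gather}
\|A_aP_\tau u\|\le C\tau^{-3/2}\|u\|_1,\qquad\|\Sigma P_\tau u\|_1\le C\tau^{-1/2}\|u\|_2,\qquad\|A_aP_\tau u\|_1\le C\tau^{-3/2}\|u\|_2,\label{B1}\\
\|A_aP_\tau u\|\le C\tau^{-1}\|u\|_2,\qquad\|P_\tau A_bu\|\le C\tau^{-1}\|u\|_1.\label{B2}
\end{gather}
Abbreviate $S_0=S_0(h)$. For $0\le l\le n$ put
\begin{equation}\label{tele}
E_l=S_0^l-P_{lh}=\sum_{k=0}^{l-1}S_0^{l-1-k}DP_{kh}.
\end{equation}
We shall use $h^2\sum_{k=1}^{n}(kh)^{-1/2}\le Ch$ and $h^2\sum_{k\ge1}(kh)^{-3/2}\le Ch^{1/2}$. In steps 1 and 2, $u\in C_b^\infty(M)$.

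{\em Step 1: one derivative.} In \eqref{tele}, estimate the term $k=0$ by \eqref{D1}, and the others by \eqref{D2} and \eqref{B1}. Since $S_0$ is a contraction,
\[
\|E_lu\|\le C\big(h^{1/2}\|u\|_1+h\|u\|_2\big).
\]
Apply this to $I_{\sqrt h}u$, with $\alpha=1$ in lemma \ref{moll}. As $\|E_l\|\le2$ and $\|u-I_{\sqrt h}u\|\le Ch^{1/2}\|u\|_1$, we obtain
\begin{equation}\label{lip}
\|E_lu\|\le Ch^{1/2}\|u\|_1.
\end{equation}

{\em Step 2: two derivatives.} Summing the first bound in \eqref{B2} would lose a factor $\log n$. To avoid this we use smoothing on both sides of the error, a device familiar from Bally and Talay \cite{BT}. We claim that
\begin{equation}\label{two}
\|P_s\Psi P_\tau u\|\le C(s+\tau)^{-1}\|u\|_2,\qquad s\ge0,\quad\tau>0,\quad s+\tau\le T.
\end{equation}
If $\tau\ge s$, this follows from the first bound in \eqref{B2}. If $\tau<s$, write each word in $\Psi$ as $A_bA_j$. Then use the second bound in \eqref{B2} together with $\|A_jP_\tau u\|_1\le C\|u\|_2$.

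By \eqref{D1}, \eqref{D3} and \eqref{B1},
\[
\Big\|E_lu-h^2\sum_{k=1}^{l-1}S_0^{l-1-k}\Psi P_{kh}u\Big\|\le Ch\|u\|_2.
\]
Substitute $S_0^{l-1-k}=P_{(l-1-k)h}+E_{l-1-k}$ in the sum, which is empty unless $l\ge2$. By \eqref{two}, the terms containing $P_{(l-1-k)h}$ contribute at most
\[
Ch^2\,(l-1)\,\frac{\|u\|_2}{(l-1)h}=Ch\|u\|_2.
\]
By \eqref{lip} and the last bound in \eqref{B1}, the terms containing $E_{l-1-k}$ contribute at most
\[
Ch^{5/2}\sum_{k\ge1}(kh)^{-3/2}\|u\|_2\le Ch\|u\|_2.
\]
Thus $\|E_lu\|\le Ch\|u\|_2$. Splitting $f=(f-u)+u$ now gives
\begin{equation}\label{EK}
\|E_lf\|\le CK(f,h),\qquad f\in C_b(M),\quad0\le l\le n.
\end{equation}
This is the theorem for $c=0$.

{\em Step 3: the potential.} Let $f\in C_0(M)$. Put $v(\tau)=V(\tau)f$ and $\kappa=K(f,h)+\|f\|K(c,h)$. We have $\|v(\tau)\|\le C\|f\|$ for $\tau\le T$, and
\[
v(\tau)=P_\tau f+\int_0^\tau P_{\tau-s}\,c\,v(s)\,ds.
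\]
By \eqref{Pk}, the operators $P_\tau$, $\tau\le T$, are bounded in the norm $K(\cdot,h)$, uniformly in $h$. So \eqref{Kprod} and Gronwall's lemma give
\[
K(v(\tau),h)+K(cv(\tau),h)\le C\kappa.
\]
By \eqref{PK} and $h\|f\|\le\kappa$, it follows that $\|v(\tau+s)-v(\tau)\|\le C\kappa$ for $0\le s\le h$. Using \eqref{PK} once more, we see that $v_k=v(kh)$ satisfies
\[
v_{k+1}=P_hv_k+hcv_k+h\varepsilon_k,\qquad\|\varepsilon_k\|\le C\kappa.
\]
The functions $w_k=S(h)^kf$ satisfy $w_{k+1}=S_0w_k+hcw_k$. Solving both recursions and subtracting, we get
\[
w_l-v_l=E_lf+h\sum_{k=0}^{l-1}\Big(S_0^{l-1-k}c\,(w_k-v_k)+E_{l-1-k}(cv_k)-P_{(l-1-k)h}\varepsilon_k\Big).
\]
By \eqref{EK}, $\|w_l-v_l\|\le C\kappa+h\|c\|\sum_{k<l}\|w_k-v_k\|$. The discrete Gronwall lemma gives $\|w_n-v_n\|\le C\kappa$.
\end{proof}

\begin{remark}
If $L_0$ is uniformly elliptic, the curvature bounds in (H) follow from the bounds on the fields. Indeed, $R(\cdot,\cdot)A_j$ is the antisymmetrization of $\nabla^2A_j$, and the inverse of $\sum_{j=1}^rA_j\otimes A_j$ has bounded covariant derivatives. We do not decide whether, in the degenerate case, the rate persists without curvature bounds.
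\end{remark}

\subsection{Optimality}

\begin{proposition}\label{sharp}
Let $M=\bR$, $r=1$, $A_1=\partial_x$, $A_0=0$ and $c=0$. Fix $t>0$.
\begin{itemize}
\item[(i)] For $0<\alpha\le2$ and $n\ge t$, we have $\sup_{|f|_\alpha\le1}\|S(t/n)^nf-P_tf\|\ge C^{-1}(t/n)^{\alpha/2}$.
\item[(ii)] For $f(x)=\cos x$, we have $n\|S(t/n)^nf-P_tf\|\to t^2e^{-t/2}/24$.
\end{itemize}
\end{proposition}

\begin{proof}
For $f(x)=\cos\xi x$ we have $S(h)f=\cos^2(\xi\sqrt{h/2})f$ and $P_tf=e^{-t\xi^2/2}f$. For (i), take $\xi=\pi\sqrt{2n/t}$. The error is then $1-e^{-\pi^2n}$, while $|f|_\alpha\le C\xi^\alpha$. For (ii), use $\log\cos y=-y^2/2-y^4/12+O(y^6)$.
\end{proof}

Theorem \ref{smooth} does not extend to $\alpha=k=0$.

\begin{example}\label{ex0}
In $\bR^3$ let $x_i=2^{-i}e_1$ and $\delta_i=100^{-i}$ for $i\ge1$, and let $\cO=\bigcup_i\bB(x_i,\delta_i)$. Choose $\psi\in C_c^\infty(\bR^3)$ with $\psi\ge0$ and $\{\psi>0\}=\cO$. On $\bR^3\times\bR\ni(x,y)$ take $A_j=\partial_{x_j}$ for $j=1,2,3$, and $A_0=\psi(x)\partial_y$.

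Suppose that $\|A_jP_1f\|\le C\|f\|$ for $j=1,2,3$. Taking $f=e^{-ny^2}$ and letting $n\to\infty$, we find that
\[
u(x):=\lim_nP_1f(x,0)=\mathbb P(x+B_s\notin\cO\text{ for all }s\le1)
\]
is Lipschitz. Clearly $u(x_i)=0$. If $|x-x_i|=2\delta_i$, then $|x-x_l|\ge2^{-l-2}$ for $l\ne i$. Brownian motion in $\bR^3$, started at $x$, hits $\bB(x_l,\delta_l)$ with probability $\delta_l/|x-x_l|$. Hence
\[
u(x)\ge1-\tfrac12-4\sum_{l\ge1}50^{-l}>\tfrac14.
\]
Since $\delta_i\to0$, the function $u$ is not Lipschitz, a contradiction.
\end{example}

\section{Probabilistic interpretation and arbitrary manifolds}\label{s4}

In this section $c=0$. Let $Y^h$ be the Markov chain with transition operator $S_0(h)$, so that $S_0(h)^kf(x)=\bE_x f(Y^h_k)$.

\subsection{Convergence of the random walks}

Let $\mathcal W_1$ denote the Wasserstein distance of order one associated with the Riemannian distance.

\begin{corollary}\label{W1}
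Assume {\rm(H)}, and start $Y^h$ and $X$ at the same point $x$. Then $Y^h_{\lfloor\cdot/h\rfloor}$ converges in law to $X$ as $h\to0$. Moreover, uniformly in $x\in M$, $n\ge1$ and $0<t\le T$,
\[
\mathcal W_1\big(\mathrm{Law}(Y^{t/n}_n),\mathrm{Law}(X_t)\big)\le C\sqrt{t/n}.
\]
\end{corollary}

\begin{proof}
The first claim follows from (F3), \eqref{cons} and theorem \ref{gen}. For the second, by Kantorovich duality it suffices to prove $\|E_nf\|\le C\sqrt h$, where $h=t/n$, for bounded $1$-Lipschitz $f$. The constant must not depend on $\|f\|$.

Put $u=I_1f$. Lemma \ref{moll}(iii) gives $|f-u|_1\le C$ and $[u]_4\le C$. So $\|E_n(f-u)\|\le C\sqrt h$ by theorem \ref{main}. Also $\|E_nu\|\le Cnh^2[u]_4\le Ch$, by \eqref{tele}, \eqref{cons}, \eqref{Pk} and \eqref{consP}.
\end{proof}

The exponent $1/2$ is optimal by proposition \ref{sharp}(i).

\subsection{Removing the geometric assumptions}

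We now drop (H) and set $P_tf(x)=\bE_x[f(X_t);\,t<\text{explosion time}]$. Part (i) below is a localization argument in the manner of Stroock and Varadhan \cite[Ch.~11]{SV}. Part (ii) uses the invertibility of the shifts in \eqref{S}.

\begin{theorem}\label{arb}
Let $A_0,\dots,A_r$ be smooth complete vector fields on any manifold $M$. Assume that the solutions of \eqref{SDE} do not explode.
\begin{itemize}
\item[(i)] For $f\in C_b(M)$, $S_0(t/n)^nf(x)\to P_tf(x)$ locally uniformly in $(t,x)\in[0,\infty)\times M$.
\item[(ii)] The convergence is uniform on $[0,T]\times M$, for all $f\in C_0(M)$ and $T>0$, if and only if every $P_t$ preserves $C_0(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $h_n\to0$, $k_nh_n\to t$ and $x_n\to x$. Given $\varepsilon>0$, choose a relatively compact open set $\cO$ in which $X$, started at $x$, stays up to time $t+1$ with probability greater than $1-\varepsilon$. Take $\chi\in C_c^\infty(M)$ equal to $1$ near $\overline\cO$.

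Every manifold carries a complete metric whose curvature tensor has bounded covariant derivatives of all orders \cite{Gre}. For such a metric the fields $\chi A_j$ satisfy (H). By (F3), their chains started at $x_n$ converge in law to their diffusion started at $x$. This diffusion has continuous paths and agrees with $X$ until it leaves $\cO$. So, for large $n$, these chains stay in $\cO$ during the first $k_n$ steps with probability greater than $1-\varepsilon$. For small $h_n$ they agree with the original chains until they leave $\cO$. Hence
\[
\limsup_n|S_0(h_n)^{k_n}f(x_n)-P_tf(x)|\le4\varepsilon\|f\|,
\]
and the left side is therefore zero.

The sequences were arbitrary. It follows that $P_tf(x)$ is jointly continuous, and that
\[
e_h(x):=\max_{kh\le T}|S_0(h)^kf(x)-P_{kh}f(x)|
\]
tends to zero locally uniformly as $h\to0$. This proves (i).

(ii) The condition is necessary because $S_0(h)$ preserves $C_0(M)$. Conversely, assume it. The semigroup $P_t$ is pointwise continuous at $t=0$, hence strongly continuous on $C_0(M)$ \cite[Thm.~19.6]{Kal}. Given $f\in C_0(M)$ and $\varepsilon>0$, there is thus a compact set $\cC$ outside which $|P_tf|\le\varepsilon$ for all $t\le T$. Let $\cC'$ be the compact set $\bigcup_j\bigcup_{|s|\le1}\phi^j_s(\cC)$.

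For small $h$, the chain cannot jump from $M\setminus\cC'$ into $\cC$. Start it at $x\notin\cC'$ and stop it at its first visit to $\cC'$, which takes place in $\cC'\setminus\cC$. The Markov property gives, for $kh\le T$,
\[
|S_0(h)^kf(x)|\le\max\Big(\varepsilon,\ \max_{l\le k}\sup_{\cC'\setminus\cC}|S_0(h)^lf|\Big)\le\varepsilon+\sup_{\cC'}e_h.
\]
Hence $\sup_Me_h\le2\varepsilon+\sup_{\cC'}e_h$, and the last term tends to zero by (i).
\end{proof}

Under explosion the formula can fail, even pointwise, for an elliptic operator with a Feller semigroup. The obstruction below is a form of Siegmund duality \cite{Sie}.

\begin{example}\label{expl}
On $M=(0,\infty)$ take $A_1=\cos(\log x)\,\partial_x$, $A_2=\sin(\log x)\,\partial_x$ and $A_0=0$. The fields $A_1$ and $A_2$ are complete, since their zeros accumulate at both ends of $M$. We have $L_0=\frac12\partial_x^2$. So $P_t$ is the Dirichlet heat semigroup, which is Feller. Its kernel is
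\[
p_t(x,y)=\varphi_t(x-y)-\varphi_t(x+y),\qquad\varphi_t(z)=(2\pi t)^{-1/2}e^{-z^2/2t}.
\]
The operator $S_0(h)^n$ averages $f\circ\phi$ over increasing diffeomorphisms $\phi$, and it gives $\phi$ and $\phi^{-1}$ equal weight. For $f,u\in C_c^\infty(M)$ we have $\int(f\circ\phi)u'\,dx=-\int(u\circ\phi^{-1})f'\,dx$. Therefore
\[
\int(S_0(h)^nf)\,u'\,dx+\int(S_0(h)^nu)\,f'\,dx=0.
\]
Fix $t>0$, and suppose that $S_0(t/n)^nf\to P_tf$ pointwise for all $f\in C_c^\infty(M)$. By dominated convergence and the symmetry of $p_t$,
\[
\iint p_t(x,y)\,(\partial_x+\partial_y)\big(u(x)f(y)\big)\,dx\,dy=0\qquad\text{for all }f,u\in C_c^\infty(M).
\]
This forces $(\partial_x+\partial_y)p_t=0$. But $(\partial_x+\partial_y)p_t=-2\varphi_t'(x+y)>0$, a contradiction.
\end{example}

\section{Proofs of the technical lemmas}\label{s5}

\noindent{\bf Proof of Lemma \ref{moll}}.
Choose a radial function $\varrho\in C_c^\infty(\bR^d)$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil\alpha\rceil$. Its support is taken in a small ball, whose size is specified below. Define
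\[
I_\delta f(p)=\int f(\pi_p(\delta w))\,\varrho(w)\,dw.
\]
This does not depend on the identification of $T_pM$ with $\bR^d$. Taylor expansion of $F=f\circ\pi_p$ at $0$ proves (i).

Let $\mathrm{Exp}$ be the exponential map of $\pi_p^*g$, and let $e(y)$ be the inverse square root of the matrix of this metric at $y$. For $|y|<\rho$ and small $w$, write
\[
\mathrm{Exp}_y(\delta e(y)w)=y+\delta Z(y,w,\delta).
\]
By the geodesic equation, the derivatives of $Z$ in $(y,w)$ of each order are bounded uniformly in $p$ and $\delta$. Moreover $\partial_wZ=e(y)+O(|w|)$. If the support of $\varrho$ is small enough, we may therefore take $z=Z$ as the variable of integration. Since $\pi_p$ is a local isometry, this gives
\[
I_\delta f(\pi_p(y))=\int F(y+\delta z)\,\kappa_p(y,z,\delta)\,dz,\qquad|y|<\rho.
\]
The kernel $\kappa_p$ is supported in $|z|\le\rho$, and its derivatives in $(y,z)$ are bounded uniformly in $p$ and $\delta$.

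Differentiating under the integral bounds the $C^k$ norm of the right side by $C\|F\|_{C^k}$. Substituting $z'=y+\delta z$ first bounds it by $C\delta^{-k}\sup|F|$, which settles the case $\beta=0$. For $0<\beta\le k$, Euclidean mollification splits $F=F_1+F_2$ on $\bB(0,3\rho)$, with
\[
\sup|F_1|\le C\delta^\beta|f|_\beta,\qquad\|F_2\|_{C^k}\le C\delta^{\beta-k}|f|_\beta.
\]
Applying the second bound to $F_1$ and the first to $F_2$ proves (ii). For (iii), apply the local bound with $\beta=0$ and $\delta=1$ to $F-F(0)$, and use $I_11=1$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{stab}}.
Let $A$ be one of the fields, with flow $\phi_s$. The Leibniz rule and the Ricci identity give
\[
J_k(Af)=\nabla_AJ_kf+\Theta J_kf.
\]
Here $\Theta$ is a field of endomorphisms of $\bigoplus_{i=1}^k(T^*M)^{\otimes i}$, built from $A$, $R$ and their covariant derivatives. By (H), $\Theta$ and $\nabla\Theta$ are bounded.

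Fix $x\in M$ and a unit vector $v_0$ in the fibre over $x$. Along the curve $s\mapsto\phi_s(x)$, solve $\nabla_sv=\Theta^*v$ with $v(0)=v_0$. Since $\partial_s(f\circ\phi_s)=A(f\circ\phi_s)$, the function
\[
\sigma\mapsto\big\langle J_k(f\circ\phi_{s-\sigma})(\phi_\sigma(x)),\,v(\sigma)\big\rangle
\]
has zero derivative. Consequently,
\[
\langle J_k(f\circ\phi_s)(x),v_0\rangle=\langle J_kf(\phi_s(x)),v(s)\rangle\le[f]_k\,|v(s)|.
\]
For $|s|\le\max(2,\sqrt{2r})$, the second derivative of $|v(s)|^2$ is uniformly bounded. Hence
\[
|v(s)|\le\tfrac12\big(1+|v(s)|^2\big)\le1+s\langle\Theta v_0,v_0\rangle+Cs^2.
\]
Insert this in \eqref{S}. For $A=A_j$ with $j\ge1$, the linear terms at $s=\pm\sqrt{2rh}$ cancel. For $A=A_0$ we have $s=2h$, so the linear term is $O(h)$. Thus
\[
\langle J_k(S_0(h)f)(x),v_0\rangle\le(1+C_kh)[f]_k.
\]
Taking the supremum over $x$ and $v_0$ completes the proof. \hfill$\Box$

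\begin{thebibliography}{99}\small
\bibitem{BT} V. Bally, D. Talay, The law of the Euler scheme for stochastic differential equations I, {\em Probab. Theory Related Fields} 104 (1996), 43--60.
\bibitem{BJKL} J. Blessing, L. Jiang, M. Kupper, G. Liang, Convergence rates for Chernoff-type approximations of convex monotone semigroups, arXiv:2310.09830.
\bibitem{BNR} U. Boscain, R. Neel, L. Rizzi, Intrinsic random walks and sub-Laplacians in sub-Riemannian geometry, arXiv:1503.00725.
\bibitem{CL} T. Cass, C. Litterer, On the error estimate for cubature on Wiener space, arXiv:1105.3996.
\bibitem{CLL} D. Crisan, C. Litterer, T. Lyons, Kusuoka--Stroock gradient bounds for the solution of the filtering equation, arXiv:1311.0480.
\bibitem{DK} H. Dong, N. V. Krylov, Rate of convergence of finite-difference approximations for degenerate linear parabolic equations with $C^1$ and $C^2$ coefficients, {\em Electron. J. Differential Equations} 2005, No. 102, 1--25.
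\bibitem{DMP} N. Drago, S. Mazzucchi, A. Pinamonti, Chernoff solutions of the heat and the Schr\"odinger equation in the Heisenberg group, arXiv:2503.18481.
\bibitem{Eic} J. Eichhorn, The boundedness of connection coefficients and their derivatives, {\em Math. Nachr.} 152 (1991), 145--158.
\bibitem{EN} K.-J. Engel, R. Nagel, {\em One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{EK} S. N. Ethier, T. G. Kurtz, {\em Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{GR} O. E. Galkin, I. D. Remizov, Upper and lower estimates for rate of convergence in the Chernoff product formula for semigroups of operators, arXiv:2104.01249.
\bibitem{Gre} R. E. Greene, Complete metrics of bounded curvature on noncompact manifolds, {\em Arch. Math.} 31 (1978), 89--95.
\bibitem{GK} I. Gy\"ongy, N. Krylov, Higher order derivative estimates for finite-difference schemes for linear elliptic and parabolic equations, {\em Methods Appl. Anal.} 16 (2009), 187--216.
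\bibitem{Kal} O. Kallenberg, {\em Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{Kou} C. E. Koudjinan, (Super-)fast convergence rates for Chernoff approximations via centered differences and Richardson extrapolation, arXiv:2610.16094.
\bibitem{Kus} S. Kusuoka, Malliavin calculus revisited, {\em J. Math. Sci. Univ. Tokyo} 10 (2003), 261--277.
\bibitem{Kus2} S. Kusuoka, A remark on Malliavin calculus: uniform estimates and localization, {\em J. Math. Sci. Univ. Tokyo} 19 (2012), 533--558.
\bibitem{LM} G. Lebeau, L. Michel, Spectral analysis of hypoelliptic random walks, {\em J. Inst. Math. Jussieu} 14 (2015).
\bibitem{MMRS} S. Mazzucchi, V. Moretti, I. Remizov, O. Smolyanov, Chernoff approximations of Feller semigroups in Riemannian manifolds, arXiv:2002.06606.
\bibitem{RV} I. D. Remizov, A. V. Vedenin, Quasi-Feynman formulas that provide fast converging Chernoff approximations to solution of parabolic differential equation on the real line, arXiv:2606.27232.
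\bibitem{Rey} C. Rey, H\"ormander properties of discrete-time Markov processes, arXiv:2401.01167.
\bibitem{Sie} D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, {\em Ann. Probab.} 4 (1976), 914--924.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, {\em Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TT} D. Talay, L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, {\em Stochastic Anal. Appl.} 8 (1990), 483--509.
\end{thebibliography}

\end{document}
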